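\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fQ}{{\mathfrak Q}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
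\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Containments for almost complete intersections]{Almost complete intersections\\ and Harbourne's containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harbourne's containment $I^{(cr-c+1)}\subseteq I^r$ for radical ideals of height $c$ fails for the Fermat, Klein and Wiman configurations, each of which has three equations. We show that no ideal of this kind can violate it by much. For every three-generated perfect ideal of height two, and more generally every Northcott ideal, that is generically a complete intersection, the containment holds up to integral closure. In characteristic zero it holds exactly once both sides are raised to any power $n\geq c$. The ambient ring may be any Cohen--Macaulay domain. In height two we prove the containment itself, for all $r$, unless all six entries of the Hilbert--Burch matrix are needed to generate the ideal they span. Examples show that the exponent, the number of equations and the condition on the entries are optimal.
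\end{abstract}

\maketitle

\section{Introduction}

This paper studies how the number of equations of a variety limits the behavior of the functions that vanish to high order along it.

Such functions are recorded by symbolic powers. For an ideal $I$ without embedded primes in a Noetherian ring $R$, these are the ideals
\[
I^{(k)}=\bigcap_{P\in\Ass(R/I)}(I^kR_P\cap R).
\]
If $R$ is regular and $I$ is radical of pure height $c$, then $I^{(cr)}\subseteq I^r$ for all $r$ by \cite{ELS,HH,MS,Mu}. Harbourne proposed the sharper containment
\begin{equation}\label{eq:H}
I^{(cr-c+1)}\subseteq I^r,
\end{equation}
which is false in general.

The best known complex counterexamples come from reflection groups. Drabkin and Seceleanu \cite{DS} determined the reflection arrangements $\A$ for which the ideal $J(\A)$ of the singular locus satisfies $J(\A)^{(3)}\not\subseteq J(\A)^2$. They traced every failure to a localization of rank three, and they proved that in rank three $J(\A)$ has three generators. So \eqref{eq:H} can fail as soon as an ideal is one equation away from being a complete intersection. They also found that in rank three it holds for $r\geq3$, and for all $r$ in the presence of a linear syzygy. Their arguments for $r\geq 3$ use the degrees of the individual groups. It is natural to ask what remains true when the group is forgotten and only the number of equations is kept.

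Our main theorem says that \eqref{eq:H} then holds up to integral closure, for every $r$. We state it for \emph{Northcott ideals}, which are the almost complete intersections obtained by linkage from complete intersections (Definition \ref{def:N}). In height two they are the ideals of maximal minors of $3\times2$ matrices.

\begin{thmA}[Theorem \ref{thm:main}]\label{A}
Let $R$ be a Cohen--Macaulay domain and let $I$ be a Northcott ideal of height $c$ that is generically a complete intersection. Then
\[
I^{(cr-c+1)}\subseteq\overline{I^r}\quad\text{for all }r\geq1.
\]
If $R$ contains $\Q$, then for all $k,r\geq 1$ and all $n\geq c$ one has
\[
\bigl(I^{(k)}\bigr)^c\subseteq I^{k+c-1}\qquad\text{and}\qquad \bigl(I^{(cr-c+1)}\bigr)^n\subseteq (I^r)^n.
\]
\end{thmA}

In particular, every three-generated radical ideal of pure height two in a regular ring satisfies $I^{(2r-1)}\subseteq\overline{I^r}$ (Corollary \ref{cor:regular}). Theorem \ref{A} needs no grading, and it imposes no condition of $F$-purity type on $R$ or on $R/I$. Its first assertion holds in every characteristic, mixed characteristic included.

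In height two we can locate the obstruction to \eqref{eq:H} itself. Write $I_j(\Phi)$ for the ideal of $j\times j$ minors of a matrix $\Phi$.

\begin{thmA}[Theorem \ref{thm:five}]\label{B}
Let $\Phi$ be a $3\times2$ matrix over a Cohen--Macaulay domain such that $I=I_2(\Phi)$ has height two and is generically a complete intersection. If $I_1(\Phi)$ is locally generated by at most five elements, then $I^{(2r-1)}\subseteq I^r$ for all $r\geq1$.
\end{thmA}

The case $r=2$ in three variables is due to Grifo, Huneke and Mukundan \cite[Theorem 5.1]{GHM}, and it supplies the base case of the classification in \cite{DS}. Theorem \ref{B} treats all exponents at once. It shows that a linear syzygy on three equations forces \eqref{eq:H}, whatever their degree and whether or not a group is present (Corollary \ref{cor:linear}).

The remaining results show that the two theorems are sharp.

\begin{thmA}[Propositions \ref{prop:exponent}, \ref{prop:singular} and \ref{prop:four}]\label{C}
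Let $r\geq2$.
\begin{enumerate}
\item For every $c\geq2$ there is a radical Northcott ideal $I$ of height $c$ in a polynomial ring with $I^{(cr-c)}\not\subseteq\overline{I^r}$.
\item The integral closure in Theorem \ref{A} and the hypothesis on $I_1(\Phi)$ in Theorem \ref{B} cannot be omitted for this value of $r$.
\item There is a four-generated radical ideal $I$ of points in $\P^2_\C$ with $I^{(2r-1)}\not\subseteq\overline{I^r}$.
\end{enumerate}
\end{thmA}

Our method uses linkage in place of multiplier ideals and Frobenius. A generic link of a Northcott ideal defines an affine chart of its blow-up, and on this chart $I$ is generated by the determinant of a square matrix $M$. We show that an element of $I^{(k)}$, divided by $\det M$, clears the denominators of $\Sym^{k-1}(M^{-1})$. Containments then come from identities that express a power of the determinant through the entries of a symmetric power. The exponent $cr-c+1$ appears because $\det^{r-1}$ has degree $c(r-1)$.

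We do not decide whether \eqref{eq:H} itself holds for all three-generated radical ideals of a regular ring when $r\geq3$. Our results also do not address the questions of \cite{DS} on arrangements of higher rank.

Section \ref{s:background} reviews Northcott ideals and earlier work on containments. Section \ref{s:linkage} transfers the problem to the blow-up. Theorems \ref{A} and \ref{B} are proved in section \ref{s:containment}, and Theorem \ref{C} in section \ref{s:noncontainment}. Section \ref{s:questions} discusses what is left open.

\section{Background}\label{s:background}

\subsection{Northcott ideals}
An ideal $K=(g_1,\dots,g_c)$ of height $c$ in a Cohen--Macaulay ring $S$ is called a complete intersection. We use the standard facts that $S/K$ is Cohen--Macaulay, that $\gr_K(S)$ is a polynomial ring over $S/K$ in the classes of the $g_i$, and that $\Ass(S/K^n)=\Ass(S/K)$ consists of primes of height $c$. An ideal is \emph{generically a complete intersection} if it is a complete intersection at each of its minimal primes. Radical ideals of regular rings have this property.

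\begin{defn}\label{def:N}
A \emph{Northcott ideal} of height $c$ in a Cohen--Macaulay ring $R$ is an ideal of height $c$ of the form
\[
I=(f_1,\dots,f_c,h),\qquad \mathbf f=M\mathbf p,\qquad h=\det M,
\]
where $M$ is a $c\times c$ matrix over $R$ and $\mathbf p\in R^c$ is a column vector.
\end{defn}

For $c=2$ the three generators are, up to sign, the maximal minors of
\begin{equation}\label{eq:Phi}
\Phi=\begin{pmatrix} m_{11}&m_{12}\\ m_{21}&m_{22}\\ -p_2&p_1\end{pmatrix}.
\end{equation}
By the Hilbert--Burch theorem, every three-generated perfect ideal of height two is of this form in the local and in the graded setting. The connection with linkage is the following classical result.

\begin{lem}[{\cite{No}; see also \cite[Section 2.3]{BrH}}]\label{lem:Northcott}
Let $K=(g_1,\dots,g_c)$ and $L=(q_1,\dots,q_c)$ be complete intersections of height $c$ in a Cohen--Macaulay ring, with $\mathbf g=M\mathbf q$. Then $K:L=K+(\det M)$. If this ideal is proper, it is perfect of height $c$.
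\end{lem}

We need one fact about blow-up algebras.

\begin{lem}[\cite{HSV}]\label{lem:HSV}
Let $I$ be a perfect ideal of height $c$ in a Cohen--Macaulay ring $R$. If $I$ is generated by $c+1$ elements and is generically a complete intersection, then $\gr_I(R)$ is Cohen--Macaulay.
\end{lem}
\begin{proof}
By the theorem of Herzog, Simis and Vasconcelos, it suffices that the Koszul homology modules of $I$ be Cohen--Macaulay and that $I_P$ be generated by $\het P$ elements for each prime $P\supseteq I$. The second condition is clear. The only nonzero Koszul homology modules on $c+1$ generators are $R/I$ and $\Ext^c_R(R/I,R)$, and both are perfect.
\end{proof}

\subsection{Earlier work on Harbourne's containment}
The containment \eqref{eq:H} was proposed in \cite[Conjecture 8.4.3]{PSC}, following Huneke's question whether $P^{(3)}\subseteq P^2$ for height two primes in regular local rings. It fails for $c=r=2$ for the Fermat configurations \cite{DST,HS} and the Klein and Wiman configurations \cite{BDH,Se}. Failures with larger $r$ in positive characteristic appear in \cite{HS}.

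In a regular ring, \eqref{eq:H} holds for all $r$ when $R/I$ is $F$-pure \cite{GrH}. Bisui, H\`a and Mahato \cite{BHM} recently proved Grifo's conjecture \cite{Gr} that it holds for every radical ideal once $r$ exceeds a bound depending on the ideal. For ideals of finite projective dimension in a singular ring containing a field, Hochster and Huneke \cite{HH} showed that $I^{(cr)}$ lies in the tight closure of $I^r$, and hence in its integral closure.

The symbolic powers of three-generated ideals of height two were studied by Huneke \cite{Hu} and Herzog \cite{He}. In particular, Herzog related $I^{(k)}/I^k$ to the ideal $I_1(\Phi)$, and his estimates are the ones used in \cite{DS}. Homological criteria for particular containments were developed in \cite{Se,Gr,GHM}, and space monomial curves are treated in \cite{Gr,GHM,FI}. These papers are the closest predecessors of the present one. The generic link used below is a variant of the construction of Huneke and Ulrich \cite{HU}.

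\section{Linkage and the blow-up}\label{s:linkage}

In this section $R$ is a Cohen--Macaulay domain and $I=(f_1,\dots,f_c,h)$ is a Northcott ideal, written as in Definition \ref{def:N}, that is generically a complete intersection. We assume $h\neq0$. If $h=0$, then $I$ is a complete intersection, $I^{(k)}=I^k$ for all $k$, and Theorems \ref{A} and \ref{B} are immediate.

\subsection{A generic link}
Let $S=R[t_1,\dots,t_c]$ and define
\[
\mathbf g=\mathbf f-h\mathbf t,\qquad \mathbf q=\mathbf p-\adj(M)\mathbf t,\qquad K=(g_1,\dots,g_c),\qquad L=(q_1,\dots,q_c).
\]
Then $\mathbf g=M\mathbf q$. Consequently $hL\subseteq K\subseteq L$, and also $IS=K+(h)$. Let
\[
B=R[f_1/h,\dots,f_c/h]
\]
be the chart of the blow-up of $I$ on which $IB=hB$.

\begin{lem}\label{lem:link}
With this notation the following hold.
\begin{enumerate}
\item $K$ and $L$ are complete intersections of height $c$, $K:L=IS$, and $I$ is perfect.
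\item For each minimal prime $P$ of $I$, the ideals $K$ and $IS$ agree at $PS$.
\item $B=S/L$. In particular, $B$ is Cohen--Macaulay.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L'$ be the kernel of the surjection $S\to B$ that sends $t_i$ to $f_i/h$. It is a prime of height $c$. We have $K\subseteq L\subseteq L'$, and the three ideals agree after inverting $h$.

(1) A prime containing $K$ contains $IS$ if it contains $h$, and it contains $L'$ otherwise. So $K$ and $L$ have height $c$. Lemma \ref{lem:Northcott} shows that $K:L=IS$ is perfect, and hence so is $I$.

(2) Since $I_P$ is generated by $c$ elements, there is a relation $u_0h+\sum u_if_i=0$ over $R_P$ in which some coefficient is a unit. Then
\[
\Bigl(u_0+\sum u_it_i\Bigr)h=-\sum u_ig_i,
\]
and the coefficient of $h$ is a unit in $S_{PS}$.

(3) It suffices to show that $h$ is a nonzerodivisor on $S/L$. An associated prime of $L$ that contains $h$ has height $c$ and contains $IS$, so it equals $PS$ for a minimal prime $P$ of $I$. In the Artinian local ring $(S/K)_{PS}$, the ideal $L$ has zero annihilator by (1) and (2). It is therefore the unit ideal, a contradiction.
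\end{proof}

The next proposition is the source of all our containments. The important point is the extra factor $I$ on the right.

\begin{prop}\label{prop:key}
For every $k\geq1$ one has $I^{(k)}L^{k-1}\subseteq IK^{k-1}$.
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{eq:weak}
I^{(k)}L^n\subseteq K^n\qquad\text{for }0\leq n\leq k.
\end{equation}
This can be checked at the associated primes $\fQ$ of $K$. If $h\notin\fQ$, then $L_\fQ=K_\fQ$. If $h\in\fQ$, then $\fQ=PS$ for a minimal prime $P$ of $I$, and $I^{(k)}S_\fQ=K^k_\fQ$ by Lemma \ref{lem:link}(2). The claim follows in both cases.

Let $F\in I^{(k)}$ and $\pi\in L^{k-1}$. By \eqref{eq:weak} with $n=k-1$ we can write
\[
F\pi=\sum_{|\alpha|=k-1}a_\alpha \mathbf g^\alpha,\qquad a_\alpha\in S.
\]
For each $q\in L$, \eqref{eq:weak} with $n=k$ gives $\sum qa_\alpha\mathbf g^\alpha\in K^k$. The monomials $\mathbf g^\alpha$ form a basis of $K^{k-1}/K^k$ over $S/K$, so $qa_\alpha\in K$. Hence $a_\alpha\in K:L=IS$.
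\end{proof}

For a $c\times c$ matrix $N$, let $\Sym^n(N)$ be the matrix that expresses the monomials of degree $n$ in $\mathbf X=N\mathbf Y$ through the monomials of degree $n$ in the variables $\mathbf Y$. This construction is multiplicative in $N$.

\begin{cor}\label{cor:sym}
Let $N=M^{-1}$, a matrix over the fraction field of $R$. If $F\in I^{(k)}$, then all entries of
\[
\frac Fh\,\Sym^{k-1}(N)
\]
lie in $B$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:link}, $\gr_L(S)=B[X_1,\dots,X_c]$, where $X_i$ is the class of $q_i$. The classes of the $g_i$ in $L/L^2$ are the entries of $\mathbf Y=M\mathbf X$. Read Proposition \ref{prop:key} in $L^{k-1}/L^k$. Since $IB=hB$, it says that for $|\beta|=k-1$ the element $F\mathbf X^\beta$ is a linear combination of the monomials $\mathbf Y^\alpha$ with coefficients in $hB$. Over the fraction field the $\mathbf Y^\alpha$ are linearly independent and $\mathbf X=N\mathbf Y$. So these coefficients are the entries of $F\,\Sym^{k-1}(N)$.
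\end{proof}

\subsection{A criterion for membership in a power}
The single chart $B$ detects the difference between symbolic and ordinary powers.

\begin{lem}\label{lem:test}
For every $n\geq1$ one has $I^{(n)}\cap h^nB=I^n$.
\end{lem}
\begin{proof}
The right side is contained in the left. Let $F\in I^{(n)}\cap h^nB$, and suppose that $F\in I^j\setminus I^{j+1}$ with $j<n$. Put $G=\gr_I(R)$, and let $F^*\in G_j$ and $h^*\in G_1$ be the classes of $F$ and $h$. The condition $F\in h^nB$ gives $h^eF\in I^{n+e}$ for some $e$. Thus $(h^*)^eF^*=0$.

Choose an associated prime $\fQ$ of $G$ that contains the annihilator of $F^*$. Then $h^*\in\fQ$. Let $P$ be the contraction of $\fQ$ to $R$. If $P$ were minimal over $I$, then $F\in I^nR_P$, and $F^*$ would be killed by an element of $R\setminus P$. Hence $\het P\geq c+1$.

By Lemma \ref{lem:HSV}, the ring $G_P=\gr_{I_P}(R_P)$ is Cohen--Macaulay of dimension $\het P$. Therefore $(G/\fQ)_P$ has dimension $\het P\geq c+1$. But this ring is generated over the residue field of $P$ by the classes of $f_1,\dots,f_c$, because $h^*\in\fQ$. This is a contradiction.
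\end{proof}

\section{Containment}\label{s:containment}

\subsection{Northcott ideals of any height}
The determinant is linear in each row of a matrix. We therefore use one element of $I^{(k)}$ for each row of $N$.

\begin{thm}\label{thm:main}
Let $R$ be a Cohen--Macaulay domain and let $I$ be a Northcott ideal of height $c$ that is generically a complete intersection. Let $k,r\geq1$.
\begin{enumerate}
\item $(I^{(k)})^c\subseteq\overline{I^{k+c-1}}$. In particular, $I^{(cr-c+1)}\subseteq\overline{I^r}$.
\item If $(k-1)!$ is a unit in $R$, then $(I^{(k)})^c\subseteq I^{k+c-1}$.
\item If $R$ contains $\Q$, then $(I^{(cr-c+1)})^n\subseteq I^{rn}$ for all $n\geq c$.
\end{enumerate}
\end{thm}
\begin{proof}
We use the notation of section \ref{s:linkage}, so that $\det N=h^{-1}$. For (1) and (2), let $F_1,\dots,F_c\in I^{(k)}$ and put
\[
F=F_1\cdots F_c,\qquad s=k+c-1,\qquad
y=\frac{F}{h^s}=(\det N)^{k-1}\prod_{i=1}^c\frac{F_i}h.
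\]
Note that $F\in I^{(ck)}\subseteq I^{(s)}$. Expanding the determinant shows that $y$ is an integer combination of products
\begin{equation}\label{eq:products}
\prod_{i=1}^c\frac{F_i}{h}\mu_i,
\end{equation}
where $\mu_i$ is a monomial of degree $k-1$ in the entries of the $i$-th row of $N$. By Corollary \ref{cor:sym}, the polynomial
\begin{equation}\label{eq:row}
\frac{F_i}h\Bigl(\sum_jN_{ij}Y_j\Bigr)^{k-1}
\end{equation}
has its coefficients in $B$.

(2) The multinomial coefficients in \eqref{eq:row} are units, so each factor of \eqref{eq:products} lies in $B$. Thus $y\in B$, and Lemma \ref{lem:test} gives $F\in I^s$.

(1) We may assume $k\geq2$. In any characteristic, \eqref{eq:row} shows that the elements $(F_i/h)N_{ij}^{k-1}$ lie in $B$. The $(k-1)$-st power of $(F_i/h)\mu_i$ is a product of such elements. So each factor of \eqref{eq:products} is integral over $B$, and hence so is $y$. Since $B[y]$ is a finite $B$-submodule of $B[1/h]$, there is an integer $e$ with $h^ey^j\in B$ for all $j$. Lemma \ref{lem:test} now gives
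\[
h^eF^j\in I^{(sj)}\cap h^{sj}B=(I^s)^j\qquad\text{for all }j\geq1.
\]
As $R$ is a Noetherian domain and $h\neq0$, this implies $F\in\overline{I^s}$ by \cite[Corollary 6.8.12]{HuS}. For $k=cr-c+1$ we have $s=cr$, and an element whose $c$-th power lies in $\overline{I^{cr}}$ belongs to $\overline{I^r}$.

(3) Let $k=cr-c+1$ and $F_1,\dots,F_n\in I^{(k)}$. Choose row vectors $\xi_i\in\Q^c$, indexed by $i\in\Z/n\Z$, any $c$ of which are linearly independent. By Corollary \ref{cor:sym}, $(F_i/h)(\xi_iN\mathbf Y)^{k-1}$ has its coefficients in $B$. So $F_i/h$ multiplies every monomial of degree $k-1$ in the entries of $\xi_iN$ into $B$. The product
\[
\prod_{i\in\Z/n\Z}\det(\xi_{i+1}N,\dots,\xi_{i+c}N)^{r-1}
\]
is homogeneous of degree $c(r-1)=k-1$ in each vector $\xi_iN$, and it is a nonzero rational multiple of $h^{-n(r-1)}$. Therefore $F_1\cdots F_n\in h^{rn}B$. This element also lies in $I^{(rn)}$, so Lemma \ref{lem:test} applies.
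\end{proof}

In a regular ring, perfection is not needed for the statement about integral closures.

\begin{cor}\label{cor:regular}
Let $I$ be a radical ideal of pure height two in a regular ring $R$. If $I$ is locally generated by three elements, then $I^{(2r-1)}\subseteq\overline{I^r}$ for all $r\geq1$.
\end{cor}
\begin{proof}
It suffices to check the containment at each $P\in\Ass(R/\overline{I^r})$. By the theorems of Ratliff and McAdam \cite[Sections 5.4 and 6.8]{HuS}, the height of such a prime equals the analytic spread of $I_P$, which is at most three. So $R_P/I_P$ is reduced of dimension at most one, and hence Cohen--Macaulay. By the Hilbert--Burch theorem, $I_P$ is a Northcott ideal.
\end{proof}

\begin{cor}\label{cor:semi}
In the setting of Theorem \ref{thm:main}, suppose that $R$ contains $\Q$ and that the Rees algebra $R[IT]$ is seminormal. Then \eqref{eq:H} holds for all $r$.
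\end{cor}
\begin{proof}
If $F\in I^{(cr-c+1)}$, then $(FT^r)^n\in R[IT]$ for all $n\geq c$. Seminormality gives $FT^r\in R[IT]$.
\end{proof}

\subsection{Height two}
To prove \eqref{eq:H} itself we have only one element of the symbolic power to use. So we need $(\det N)^{r-1}$ to be a \emph{linear} combination of the entries of $\Sym^{2r-2}(N)$. One relation among the entries of $N$ is enough for this.

\begin{lem}\label{lem:trace}
Let $A$ be a local domain and let $N$ be a $2\times2$ matrix over its fraction field. Suppose that the entries of $N$ satisfy an $A$-linear relation in which some coefficient is a unit. Then for every $j\geq0$, the element $(\det N)^j$ is an $A$-linear combination of the entries of $\Sym^{2j}(N)$.
\end{lem}
\begin{proof}
Write the relation as $\tr(UN)=0$, where $U$ is a matrix over $A$ with a unit entry. Row and column operations give $U=V\diag(1,-\nu)W$ with $V,W\in\operatorname{GL}_2(A)$ and $\nu\in A$. Replacing $N$ by $WNV$ multiplies $\det N$ by a unit, and it does not change the $A$-module spanned by the entries of $\Sym^{2j}(N)$. So we may assume that
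\[
N=\begin{pmatrix}\nu\delta&\beta\\ \gamma&\delta\end{pmatrix}.
\]
The diagonal entries of $\Sym^{2j}(N)$ are
\[
D_i=\sum_l\binom il\binom{2j-i}l(\nu\delta)^{i-l}\delta^{2j-i-l}(\beta\gamma)^l,\qquad 0\leq i\leq2j.
\]
We prove the identity
\begin{equation}\label{eq:identity}
(-\det N)^j=D_j+2\sum_{i<j}(-\nu)^{j-i}D_i
\end{equation}
in the polynomial ring $\Z[\nu,\beta,\gamma,\delta]$, which suffices.

The matrix $N'=\diag(1,-\nu)N$ has trace zero, so its eigenvalues are $\pm\lambda$ with $\lambda^2=\nu\det N$. Hence $\Sym^{2j}(N')$ has trace $\sum_{i=0}^{2j}(-1)^i\lambda^{2j}=(\nu\det N)^j$. Its diagonal entries are $(-\nu)^{2j-i}D_i$, so
\[
(\nu\det N)^j=\sum_{i=0}^{2j}(-\nu)^{2j-i}D_i.
\]
For $i<j$ the formula for $D_i$ gives $D_{2j-i}=\nu^{2(j-i)}D_i$. Thus the terms with indices $i$ and $2j-i$ are equal. Dividing by $(-\nu)^j$ yields \eqref{eq:identity}.
\end{proof}

\begin{thm}\label{thm:five}
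Let $\Phi$ be a $3\times2$ matrix over a Cohen--Macaulay domain $R$ such that $I=I_2(\Phi)$ has height two and is generically a complete intersection. Suppose that $I_1(\Phi)_P$ is generated by at most five elements for every prime $P\supseteq I$ of height three. Then $I^{(2r-1)}\subseteq I^r$ for all $r\geq1$.
\end{thm}
\begin{proof}
Write $\Phi$ as in \eqref{eq:Phi} and use the notation of section \ref{s:linkage}. Let $F\in I^{(2r-1)}$. By Lemma \ref{lem:test} it suffices to show that $F\in h^rB$. Since $B$ is Cohen--Macaulay, this can be checked at the height one primes $\fq$ of $B$ that contain $h$.

The preimage $\fQ$ of $\fq$ in $S$ has height three and contains $IS$. Put $P=\fQ\cap R$. If $\het P=2$, then $F\in I^rR_P\subseteq h^rB_\fq$, as required. Otherwise $\het P=3$ and $\fQ=PS$.

The entries of $\adj(M)$ and of $\mathbf p$ are six generators of $I_1(\Phi)_P$. By hypothesis there is a relation
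\[
\sum_{i,j}u_{ij}\adj(M)_{ij}+\sum_iv_ip_i=0
\]
over $R_P$ in which some coefficient is a unit. In $B$ we have $\mathbf p=\adj(M)\mathbf t$, and $\adj(M)=hN$. The relation becomes
\[
\sum_{i,j}(u_{ij}+v_it_j)N_{ij}=0.
\]
At least one of the polynomials $u_{ij}+v_it_j$ is a unit in $S_{PS}$, and hence in $B_\fq$. By Lemma \ref{lem:trace}, $h^{1-r}=(\det N)^{r-1}$ is a $B_\fq$-linear combination of the entries of $\Sym^{2r-2}(N)$. Corollary \ref{cor:sym} now gives $F/h^r\in B_\fq$.
\end{proof}

\begin{cor}\label{cor:linear}
Let $I$ be the ideal of a finite set of points in $\P^2$ over any field, and suppose that $I$ has three minimal generators. If its Hilbert--Burch matrix has two linearly independent linear entries, then $I^{(2r-1)}\subseteq I^r$ for all $r\geq1$. This holds, in particular, if the generators have the same degree and admit a linear syzygy.
\end{cor}
\begin{proof}
Modulo the two linear entries, $I_1(\Phi)$ is an ideal of a polynomial ring in one variable. So $I_1(\Phi)$ is generated by three elements. For the last assertion, the entries of a column of $\Phi$ generate an ideal containing $I$. A linear column therefore contains two independent linear forms.
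\end{proof}

\begin{rem}
In \cite[Section 6]{DS}, the containment for ideals with a linear syzygy is obtained for $r\geq3$ when the generators have degree at least six, and five reflection groups of small degree are handled separately. Corollary \ref{cor:linear} needs neither restriction. The rank three groups without a linear syzygy are $G_{24}$, $G_{27}$ and $G(m,m,3)$ with $m\geq3$. For these $J(\A)^{(3)}\not\subseteq J(\A)^2$, while Theorem \ref{thm:main} gives $(J(\A)^{(3)})^n\subseteq J(\A)^{2n}$ for every $n\geq2$.
\end{rem}

\section{Noncontainment}\label{s:noncontainment}

In this section we work over $\C$. Two of the three examples rest on the following observation.

\begin{lem}\label{lem:point}
Let $I$ be a homogeneous ideal of a polynomial ring and let $Q$ be a point of projective space. Suppose that all forms in $I$ of degree less than $\delta$ vanish at $Q$. If $F$ is a form with $F(Q)\neq0$ and $\deg F<r\delta$, then $F\notin\overline{I^r}$.
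\end{lem}
\begin{proof}
Restrict to the affine line over $Q$, with coordinate $\tau$. The image of $I^r$ lies in the integrally closed ideal $(\tau^{r\delta})$, and the image of $F$ does not.
\end{proof}

\subsection{The exponent}

\begin{prop}\label{prop:exponent}
For all $c,r\geq2$ there is a set of points in $\P^c$ whose ideal $I$ is a Northcott ideal with $I^{(cr-c)}\not\subseteq\overline{I^r}$.
\end{prop}
\begin{proof}
Let $W$ be a reduced complete intersection of forms $f_1,\dots,f_c$ of degree $d>c(r-1)$. Let $Q\in W$ be defined by linear forms $p_1,\dots,p_c$, and write $\mathbf f=M\mathbf p$. By Lemma \ref{lem:Northcott}, the ideal of $W\setminus\{Q\}$ is $I=(\mathbf f,\det M)$. Its elements of degree less than $c(d-1)$ vanish at $Q$.

Put $k=cr-c$. The last module in the minimal free resolution of $(\mathbf f)^k$ is generated in degree $(k+c-1)d$. Hence $H^1(\I_W^k(t))=0$ for $t=(k+c-1)d-c$, and so some form of degree $t$ lies in $I^{(k)}$ and does not vanish at $Q$. Since $t=(cr-1)d-c<rc(d-1)$, Lemma \ref{lem:point} applies.
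\end{proof}

\subsection{The integral closure}
For $r=2$, the Fermat configurations show that the integral closure in Theorem \ref{A} and the hypothesis in Theorem \ref{B} are needed. Over Cohen--Macaulay domains they are needed for every $r\geq2$.

\begin{prop}\label{prop:singular}
For every $k\geq2$ there are a three-dimensional graded complete intersection domain $R$ and a $3\times2$ matrix $\Phi$ over $R$ such that $I=I_2(\Phi)$ is radical of height two, is generically a complete intersection, and satisfies $I^{(k)}\not\subseteq I^2$.
\end{prop}
\begin{proof}
Let $\Phi$ be a matrix of six variables, $T=\C[\Phi]$ and $J=I_2(\Phi)$. For $n\geq2$ the module $T/J^n$ has projective dimension three. The nonzero modules $E_n=\Ext^3_T(T/J^n,T)$ have finite length, because $J$ is locally a complete intersection away from the origin. The natural maps $E_n\to E_{n+1}$ are injective by \cite{RWW}; see also \cite{Ra}.

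Let $R$ be the quotient of $T$ by three general forms of a degree so large that they annihilate $E_2$ and $E_k$. These forms are a regular sequence on $T$, $T/J$, $T/J^2$ and $T/J^k$. By Bertini's theorem, $R$ is a domain with an isolated singularity, and $I=JR$ is radical of height two. For $n\in\{2,k\}$, a free resolution of $T/J^n$ remains exact after tensoring with $R$, so
\[
\Ext^3_R(R/I^n,R)=E_n\otimes_TR=E_n.
\]
Since $R$ is Gorenstein, local duality identifies this module, up to a shift, with the dual of $H^0_\fm(R/I^n)=I^{(n)}/I^n$, where $\fm$ is the homogeneous maximal ideal. The natural map $I^{(k)}/I^k\to I^{(2)}/I^2$ is dual to the injection $E_2\to E_k$. It is therefore nonzero.
\end{proof}

\subsection{The number of equations}
Our last example lies inside the singular locus of the reflection arrangement of $G(m,m,3)$. Let $R=\C[x,y,z]$, let $m\geq15$, and let $\zeta$ be a primitive $m$-th root of unity. Select three lines from each of the three pencils of the arrangement by setting
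\[
u_1=\prod_{i=1}^3(y-\zeta^iz),\qquad u_2=\prod_{i=1}^3(z-\zeta^ix),\qquad u_3=\prod_{i=1}^3(x-\zeta^iy).
\]
The remaining lines are given by three forms of degree $d=m-3$,
\[
w_1=\frac{y^m-z^m}{u_1},\qquad w_2=\frac{z^m-x^m}{u_2},\qquad w_3=\frac{x^m-y^m}{u_3}.
\]
Let $W\subseteq\P^2$ be the set of their common zeros.

\begin{prop}\label{prop:four}
Let $Q\in W$ and let $I$ be the ideal of $W\setminus\{Q\}$. Then $I$ is generated by four elements, and $I^{(2r-1)}\not\subseteq\overline{I^r}$ whenever $2\leq r\leq d/6$.
\end{prop}
\begin{proof}
The cubics $u_i$ have no common zero, because $\zeta^a\neq1$ for $3\leq a\leq9$. So they form a regular sequence, and the relation $\sum u_iw_i=0$ is a combination of Koszul relations. This means that the $w_i$ are the signed maximal minors of a $3\times2$ matrix whose first column is $\mathbf u$ and whose second column has degree $d-3$. The ideal $J=(w_1,w_2,w_3)$ contains the radical ideal $(y^m-z^m,z^m-x^m)$ of height two. Hence $J$ is perfect of height two and radical, and it is the ideal of $W$. The module $I/J$ embeds in the coordinate ring of $Q$, a polynomial ring in one variable. It is therefore cyclic, and $I$ is generated by four elements.

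Let $\E$ be the cokernel of $\mathbf u\colon\O(-3)\to\O^3$. It is a vector bundle of rank two with determinant $\O(3)$, and the Hilbert--Burch resolution gives
\[
0\longrightarrow\O(3-d)\longrightarrow\E\longrightarrow\I_W(d)\longrightarrow0.
\]
Thus $W$ is the zero scheme of a section of $\E(d-3)$, a bundle with determinant $\O(2d-3)$. By the Cayley--Bacharach theorem for vector bundles \cite{GH}, every form of degree at most $2d-6$ that vanishes on $W\setminus\{Q\}$ also vanishes at $Q$. So the hypothesis of Lemma \ref{lem:point} holds with $\delta=2d-5$.

Put $k=2r-1$ and $e=d-6r+1\geq1$. Since $W$ is locally a complete intersection, there are exact sequences
\begin{gather}
0\longrightarrow(\Sym^{k-1}\E)(4-6r)\longrightarrow(\Sym^k\E)(e)\longrightarrow\I_W^k(kd+e)\longrightarrow0,\label{eq:s1}\\
0\longrightarrow\O(-3)^{\binom{n+1}2}\longrightarrow\O^{\binom{n+2}2}\longrightarrow\Sym^n\E\longrightarrow0\qquad(n\geq1).\label{eq:s2}
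\end{gather}
As $H^2(\O(e-3))=0$, sequence \eqref{eq:s2} gives $H^1((\Sym^k\E)(e))=0$. The dual of $\Sym^{k-1}\E$ is $(\Sym^{k-1}\E)(6-6r)$. By Serre duality and \eqref{eq:s2},
\[
H^2\bigl((\Sym^{k-1}\E)(4-6r)\bigr)^\vee=H^0\bigl((\Sym^{k-1}\E)(-1)\bigr)=0.
\]
Now \eqref{eq:s1} shows that $H^1(\I_W^k(kd+e))=0$. So some form $F\in I^{(k)}$ of degree $kd+e$ does not vanish at $Q$. Since $r\geq2$,
\[
\deg F=2rd-6r+1<r(2d-5),
\]
and Lemma \ref{lem:point} gives $F\notin\overline{I^r}$.
\end{proof}

\section{Exact containments and open questions}\label{s:questions}

The rings in Proposition \ref{prop:singular} are singular, and the ideals in Proposition \ref{prop:four} have four generators. So neither example answers the following question.

\begin{qst}\label{q:exact}
Let $I$ be a three-generated radical ideal of pure height two in a regular ring. Does $I^{(2r-1)}\subseteq I^r$ hold for all $r\geq3$, or at least for all $r$ beyond an absolute bound?
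\end{qst}

For plane points with three equations of one degree, a degree count of the kind used in \cite{BoH,DS} settles every case except $r=3$.

\begin{prop}
Let $I$ be the ideal of a finite set of points in $\P^2_\C$, minimally generated by three forms of the same degree $d$. Then $I^{(2r-1)}\subseteq I^r$ for all $r\geq4$.
\end{prop}
\begin{proof}
If the columns of the Hilbert--Burch matrix have degrees $a$ and $b$, then $a+b=d$, and the number of points is $d^2-ab\geq 3d^2/4$. Intersect a nonzero form of degree $t$ in $I^{(2r-1)}$ with a general member of $I_d$. B\'ezout's theorem gives $t\geq3(2r-1)d/4$, which is at least $(r+1)d$ for $r\geq4$. By \cite[Theorem 2.5]{NS} we have $\reg(I^r)=(r+1)d-2$, so $I^r$ agrees with its saturation $I^{(r)}$ in degree $t$.
\end{proof}

In height at least three, a perfect almost complete intersection in a regular ring is linked to a Gorenstein ideal, which need not be a complete intersection. The square matrix $M$ is then no longer available.

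\begin{qst}
Does $I^{(cr-c+1)}\subseteq\overline{I^r}$ hold for every radical ideal of pure height $c$ in a regular ring that is generated by $c+1$ elements?
\end{qst}

\end{document}
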